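\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathfrak M^+}
\newcommand{\K}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fw}{(-\Delta)^s}
\newcommand{\unl}{\underline}

\begin{document}

\title[Multiplicity for fractional Lane--Emden systems]
{A short proof of multiplicity for fractional Lane--Emden systems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhakta and Nguyen proved that the Dirichlet problem for
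\[
\fw u=v^p+\mu,\qquad \fw v=u^q+\nu
\]
in a bounded $C^2$ domain has two ordered positive solutions when
$1<p\le q<\frac{N+s}{N-s}$ and the data are small in $L^r$, $r>\frac N{2s}$.
We derive this theorem from the two-sided bound for the Green kernel and one
application of Schauder's theorem to an explicit map. The proof needs no
energy functional, degree theory or regularity theory, and it applies to
arbitrary nonnegative measures of small weighted mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $s\in(0,1)$, $N>2s$, and let $\Om\subset\R^N$ be a bounded $C^2$ domain.
This note concerns nonnegative solutions of
\begin{equation}\label{sys}
\left\{\begin{aligned}
\fw u&=v^p+\mu&&\text{in }\Om,\\
\fw v&=u^q+\nu&&\text{in }\Om,\\
u=v&=0&&\text{in }\R^N\setminus\Om.
\end{aligned}\right.
\end{equation}
The data $\mu,\nu$ are nonnegative Radon measures, and $\fw\xi$ is the
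pointwise limit as $\eta\downarrow0$ of
\[
\fw_\eta\xi(x)=a_{N,s}\int_{|x-y|>\eta}\frac{\xi(x)-\xi(y)}{|x-y|^{N+2s}}\,dy,
\]
with the usual normalizing constant $a_{N,s}$.

For the Laplacian, solvability of such systems with measure data was studied
by Bidaut-V\'eron and Yarur \cite{BVY}. Multiplicity for a single equation
with measure data appears in the work of Amann and Quittner \cite{AQ}. For a
single nonlocal equation, second solutions were obtained variationally by Chen
and Quaas \cite{CQ}, by Huynh and Nguyen \cite{HN1}, and recently by Dunst and
Klimsiak \cite{DK}. Leite and Montenegro \cite{LM} treated fractional systems
without data by a priori bounds and degree theory.

The multiplicity theorem for \eqref{sys} is the main result of Bhakta and
Nguyen \cite[Theorem 1.4]{BN}. They construct a minimal solution by means of
the 3G inequality, prove that it is stable, and subtract it. They then apply a
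linking theorem to Galerkin approximations of a strongly indefinite functional.
A regularity bootstrap and the strong maximum principle give the strict
ordering. We know of no other proof for the system, and our purpose is to give
a short one.

Write $\de(x)=\operatorname{dist}(x,\partial\Om)$ and $d\omega=\de^s\,dx$.
For $b>0$, let $L^b_\omega=L^b(\Om,\omega)$ and
$\|f\|_b=(\int_\Om|f|^b\,d\omega)^{1/b}$. The \emph{mass} of a nonnegative
measure $\la$ on $\Om$ is
\[
\|\la\|=\int_\Om\de^s\,d\la,
\]
and $\M$ is the set of nonnegative Radon measures of finite mass. A function
$f\ge0$ is identified with $f\,dx$, so that $\|f\|=\|f\|_1$. Let $G$ be the
Green kernel of $\fw$ in $\Om$, and put
\[
\G[\la](x)=\int_\Om G(x,y)\,d\la(y),\qquad N_s=\frac{N+s}{N-s}.
\]
The notion of solution is that of \cite{CV,BN}.

\begin{definition}[Weak solution]
A test function is a function $\xi\in C(\R^N)$ supported in $\overline\Om$ such
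that $\fw\xi$ exists everywhere and is bounded in $\Om$, and the functions
$|\fw_\eta\xi|$, for small $\eta$, have a common majorant in $L^1_\omega$.
For $\mu,\nu\in\M$, a weak solution of \eqref{sys} is a pair of nonnegative
functions $u\in L^1(\Om)\cap L^q_\omega$, $v\in L^1(\Om)\cap L^p_\omega$ such
that, for all test functions $\xi$,
\[
\int_\Om u\fw\xi\,dx=\int_\Om\xi\,(v^p\,dx+d\mu),\qquad
\int_\Om v\fw\xi\,dx=\int_\Om\xi\,(u^q\,dx+d\nu).
\]
\end{definition}

By the linear theory (\cite{CV}, \cite[Proposition A]{NV}), if $\la\in\M$ then
$\G[\la]$ is the unique $w\in L^1(\Om)$ with
$\int_\Om w\fw\xi\,dx=\int_\Om\xi\,d\la$ for all test functions. Hence the weak
solutions are exactly the nonnegative pairs in $L^q_\omega\times L^p_\omega$
satisfying
\begin{equation}\label{int}
u=\G[v^p+\mu],\qquad v=\G[u^q+\nu].
\end{equation}
We use \eqref{int} to define $u$ and $v$ at every point of $\Om$.

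\begin{theorem}[Minimal solution]\label{min}
Let $1<p\le q<N_s$. There is $t_0=t_0(N,s,p,q,\Om)>0$ with the following
property. If $\mu,\nu\in\M$ have masses less than $t_0$, then \eqref{sys} has a
weak solution $(\unl u,\unl v)$ lying below every weak solution. Both
components are positive unless $\mu=\nu=0$.
\end{theorem}

\begin{theorem}[Second solution]\label{main}
Let $1<p\le q<N_s$.

{\rm(i)} If $\mu,\nu\in\M$ have masses less than $t_0$, then \eqref{sys} has a
positive weak solution $(u,v)$ such that, for some $c>0$,
\begin{equation}\label{gap}
u\ge\unl u+c\,\de^s,\qquad v\ge\unl v+c\,\de^s\qquad\text{in }\Om.
\end{equation}

{\rm(ii)} For each $r>\frac N{2s}$ there is $t^*>0$ such that {\rm(i)} applies
to all nonnegative $\mu,\nu\in L^r(\Om)$ with
$\|\mu\|_{L^r(\Om)},\|\nu\|_{L^r(\Om)}<t^*$. For these data, $u>\unl u$ and
$v>\unl v$ at every point of $\Om$.
\end{theorem}

This contains \cite[Theorem 1.4]{BN}, where the data must lie in $L^r(\Om)$ and
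the strict inequalities require them to be locally bounded as well. Note that
\eqref{gap} passes to continuous representatives whenever these exist. The data
in \cite{BN} are tacitly nonzero; for $\mu=\nu=0$ the minimal solution is
$(0,0)$.

The idea is that for $b<N_s$ the $L^b_\omega$ norm of a potential $\G[\la]$ is
comparable, from above \emph{and below}, to the mass of $\la$. If the system is
written as a single equation $f=Tf$ for $f=v^p$, this gives
\[
\|Tf\|\asymp(\|f\|+\tau)^{pq},
\]
where $\tau$ measures the data. Iteration from $0$ therefore produces a
solution of small mass. Multiplying $Tf$ by a power of $\|f\|/\|Tf\|$ cancels
the superlinear growth without changing the nonzero fixed points, and
Schauder's theorem then produces a solution of larger mass.

These ingredients have a history. The geometry is that of Krasnosel'ski\u\i's
cone expansion theorem \cite{Kr}. Precup \cite{Pr} applied theorems of this type
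to elliptic equations, using cones defined by a weak Harnack inequality, and
Kwong \cite{Kw} explains how to deduce the cone theorem from Schauder's. Our
multiplier is the stabilizing factor of Petviashvili's numerical method
\cite{Pe}; see \cite{AD} for versions defined by norms and \cite{OSSS} for the
Dirichlet problem. Lebesgue spaces weighted by the boundary distance were used
for elliptic systems by Quittner and Souplet \cite{QS}. The linear estimates of
Lemma \ref{green} are also known (see \cite{CV,HN1,HN2}, and \cite{BC} for the
lower bound when $s=1$), but we prove them. What we add is the observation that
this combination suffices for \eqref{sys}.

Section 2 contains the linear estimates. Theorems \ref{min} and \ref{main} are
proved in Sections 3 and 4. Section 5, which is not needed for these theorems,
carries the argument over to the larger range of exponents for which \cite{BN}
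constructs only the minimal solution.

\smallskip
\noindent{\bf Notation.} We write $X\asymp Y$ for $cY\le X\le CY$. The positive
constants $c,C$ depend only on $N,s,\Om$ and the exponents involved, never on
$\mu$ or $\nu$.

\section{Estimates on the Green operator}

We use only the following property of $G$.

\begin{lemma}[{\cite[Corollary 1.3]{CS}; see also \cite[Corollary 1.2]{CKS}}]
For distinct $x,y\in\Om$,
\begin{equation}\label{CS}
G(x,y)\asymp|x-y|^{2s-N}\min\Big\{1,\frac{\de(x)\de(y)}{|x-y|^2}\Big\}^s.
\end{equation}
\end{lemma}

\begin{lemma}\label{green}
{\rm(i)} $\G[\la]\ge c\|\la\|\de^s$ in $\Om$ for every nonnegative measure $\la$.

{\rm(ii)} If $0<b<N_s$, then $\|\G[\la]\|_b\asymp\|\la\|$ for $\la\in\M$.

{\rm(iii)} If $1<a<\infty$ and $1\le m<N_s$, then
$\G:L^a_\omega\to L^m_\omega$ is compact.
\end{lemma}

\begin{proof}
Since $|x-y|$, $\de(x)$ and $\de(y)$ are at most $\operatorname{diam}\Om$,
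\eqref{CS} gives $G(x,y)\ge c\,\de(x)^s\de(y)^s$. This proves (i) and the lower
bound in (ii).

Put $k(x,y)=G(x,y)/\de(y)^s$, which is the kernel of $\G$ with respect to
$\omega$. Let $\rho=|x-y|+\de(y)$, and note that $\de(x)\le\rho$. The minimum in
\eqref{CS} is at most $4\de(y)/\rho$: use its first entry if $|x-y|\le\de(y)$,
and its second entry otherwise. Thus
\begin{equation}\label{k}
k(x,y)\le C|x-y|^{2s-N}\rho^{-s}\le C|x-y|^{s-N}.
\end{equation}
For $1\le m<N_s$ it follows that
\begin{equation}\label{km}
k(x,y)^m\rho^s\le C|x-y|^{\theta-N},\qquad\theta:=2s-(N-s)(m-1)>0.
\end{equation}
Let $\G_\eta$ be the operator obtained by restricting the kernel to
$|x-y|<\eta$. By Minkowski's integral inequality and \eqref{km},
\[
\|\G_\eta[\la]\|_m
\le\|\la\|\sup_{y\in\Om}\Big(\int_{\Om\cap B_\eta(y)}k(x,y)^m\de(x)^s\,dx\Big)^{1/m}
\le C\eta^{\theta/m}\|\la\|.
\]
Taking $\eta=\operatorname{diam}\Om$ and $m=\max\{b,1\}$ completes (ii), because
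$\omega$ is finite.

The same estimate shows that $\G_\eta:L^a_\omega\to L^m_\omega$ tends to zero in
norm as $\eta\to0$. The operator $\G-\G_\eta$ has a bounded kernel by \eqref{k}.
It therefore sends a weakly null sequence of $L^a_\omega$ to a sequence that
tends to zero pointwise and boundedly, hence in $L^m_\omega$. As $L^a_\omega$ is
reflexive, $\G-\G_\eta$ is compact, and so is its norm limit $\G$.
\end{proof}

\section{Construction of the minimal solution}

In this section and the next, $1<p\le q<N_s$. Fix $a>1$ with $ap<N_s$, and set
\[
\si=pq,\qquad\tau=\|\G[\mu]\|_q+\|\nu\|^{1/q}.
\]
For measurable $f\ge0$ define
\[
u_f=\G[f+\mu],\qquad v_f=\G[u_f^q+\nu],\qquad Tf=v_f^p.
\]
All three maps are nondecreasing in $f$. If $(u,v)$ is a weak solution, then
$f=v^p$ satisfies $Tf=f$ and $(u_f,v_f)=(u,v)$. Conversely, suppose that
$Tf=f\in L^1_\omega$. Then $u_f\in L^q_\omega$, since otherwise
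$v_f\equiv\infty$ by Lemma \ref{green}(i). Hence $(u_f,v_f)$ is a weak solution,
by \eqref{int}.

\begin{lemma}\label{key}
There are $A,B>1$, independent of $\mu,\nu$, such that for
$0\le f\in L^1_\omega$,
\begin{gather}
\|Tf\|_a\le B\|Tf\|,\label{cone}\\
A^{-1}\|f\|^\si\le\|Tf\|\le\tfrac12A\max\{\|f\|,\tau\}^\si.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|Tf\|_a=\|v_f\|_{ap}^p$ and $\|Tf\|=\|v_f\|_p^p$. Lemma
\ref{green}(ii), with $b=ap$ and $b=p$, gives
\begin{equation}\label{both}
\|Tf\|_a\asymp\|Tf\|\asymp\big(\|u_f\|_q^q+\|\nu\|\big)^p
\asymp\big(\|\G[f]\|_q+\tau\big)^\si.
\end{equation}
With $b=q$ it gives $\|\G[f]\|_q\asymp\|f\|$.
\end{proof}

Define $\eps=A^{-1/(\si-1)}\in(0,1)$, so that $A\eps^\si=\eps$. Since
$\|\G[\mu]\|_q\le C\|\mu\|$, we can choose $t_0>0$ such that
$\|\mu\|,\|\nu\|<t_0$ implies $\tau\le\eps$.

\begin{proof}[Proof of Theorem \ref{min}]
By \eqref{mass}, $\|f\|\le\eps$ implies $\|Tf\|\le\eps/2$. The sequence $f_0=0$,
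$f_{n+1}=Tf_n$ is nondecreasing, so by monotone convergence its limit $\unl f$
satisfies
\begin{equation}\label{small}
T\unl f=\unl f,\qquad\|\unl f\|\le\eps/2.
\end{equation}
Thus $(\unl u,\unl v)=(u_{\unl f},v_{\unl f})$ is a weak solution. If $(u,v)$ is
any weak solution, then $f_n\le v^p$ for all $n$ by induction. Hence
$\unl f\le v^p$, which gives $\unl u\le u$ and $\unl v\le v$. If one of the data
is nonzero, then \eqref{int} and Lemma \ref{green}(i) show that the
corresponding component is positive, and then that the other one is.
\end{proof}

\section{Construction of a second solution}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a
continuous map of a nonempty closed convex subset of a Banach space into itself
has a fixed point if its image is relatively compact.

\subsection{A fixed point of larger mass}
Assume that $\tau\le\eps$, and let
\[
\K=\{f\in L^a_\omega:\ f\ge0,\ \|f\|_a\le B\|f\|\},\qquad
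D=\{f\in\K:\ \eps\le\|f\|\le\eps^{-1}\}.
\]
We take $B$ large enough that the cone $\K$ contains the positive constants, so
$D$ is nonempty. The mass is a continuous \emph{linear} functional of $f\ge0$,
so $D$ is closed, bounded and convex in $L^a_\omega$. For $f\in D$ put
\[
\Phi f=\Big(\frac{\|f\|}{\|Tf\|}\Big)^{\frac\si{\si-1}}\,Tf.
\]
Then $\Phi f\in\K$ by \eqref{cone}. Since $\|f\|\ge\eps\ge\tau$, \eqref{mass}
shows that $\|f\|^\si/\|Tf\|$ lies in $[A^{-1},A]$. Therefore
\begin{equation}\label{Phi}
\|\Phi f\|=\Big(\frac{\|f\|^\si}{\|Tf\|}\Big)^{\frac1{\si-1}}\in[\eps,\eps^{-1}],
\end{equation}
and $\Phi$ maps $D$ into itself.

On nonnegative functions, $T$ is the composition
\[
L^a_\omega\xrightarrow{\ \G[\,\cdot\,+\mu]\ }L^q_\omega
\xrightarrow{\ (\cdot)^q\ }L^1_\omega
\xrightarrow{\ \G[\,\cdot\,+\nu]\ }L^{ap}_\omega
\xrightarrow{\ (\cdot)^p\ }L^a_\omega.
\]
The two power maps are continuous. By Lemma \ref{green}, the other two maps are
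continuous and the first is compact. The scalar factor in $\Phi$ is continuous
and bounded on $D$, by \eqref{mass}. Hence $\Phi$ is continuous with relatively
compact image, and there is $f\in D$ with $\Phi f=f$.

For this $f$, \eqref{Phi} reads $\|f\|^{\si-1}=\|f\|^\si/\|Tf\|$, that is,
$\|Tf\|=\|f\|$. The scalar factor is thus equal to $1$, and
\begin{equation}\label{large}
Tf=f,\qquad\|f\|\ge\eps.
\end{equation}

\subsection{Proof of Theorem \ref{main} completed}
(i) Let $(u,v)=(u_f,v_f)$ with $f$ as in \eqref{large}. This is a weak solution,
so $f\ge\unl f$ by minimality. By \eqref{small} and \eqref{large},
$\|f-\unl f\|\ge\eps/2$. Lemma \ref{green}(i) gives
\[
u=\unl u+\G[f-\unl f]\ge\unl u+c\,\de^s.
\]
Then $u^q-\unl u^q\ge(c\,\de^s)^q$ a.e., and the same lemma gives
$v=\unl v+\G[u^q-\unl u^q]\ge\unl v+c'\de^s$.

(ii) In view of \eqref{gap}, it suffices to make the masses less than $t_0$ and
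the minimal solution finite everywhere. Since $G(x,y)\le C|x-y|^{2s-N}$ and
$r>\frac N{2s}$, H\"older's inequality yields
\[
\|g\|+\sup_\Om\G[g]\le C\|g\|_{L^r(\Om)}\qquad\text{for }g\ge0.
\]
Fix $\eta\in(0,1)$ with $\eta^p\,\G[1]\le\eta/2$ in $\Om$. Choose $t^*$ so small
that $\|\mu\|,\|\nu\|<t_0$ and $\G[\mu],\G[\nu]\le\eta/2$. Then
$0\le g\le\eta^p$ implies successively $u_g\le\eta$, $v_g\le\eta$ and
$Tg\le\eta^p$. Hence $f_n\le\eta^p$ for all $n$, and $\unl u,\unl v\le\eta$ at
every point of $\Om$. \qed

\section{A wider range of exponents}

The same proof gives a second solution throughout the superlinear range of
\cite[Theorem 1.3]{BN}, where $p\le1$ and $q\ge N_s$ are allowed.

\begin{theorem}\label{wide}
Let $0<p\le q$ and $q\frac{p+1}{q+1}<N_s$. Let $\mu,\nu\in\M$ be such that
$\tau=\|\G[\mu]\|_q+\|\nu\|^{1/q}$ is finite. If $pq<1$, the conclusions of
Theorem \ref{min} hold. If $pq>1$ and $\tau$ is small enough, the conclusions of
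Theorems \ref{min} and \ref{main}{\rm(i)} hold.
\end{theorem}

In particular this covers small multiples of fixed data with
$\G[\mu]\in L^q_\omega$, which is how smallness is understood in
\cite[Theorem 3.3]{BN}.

\begin{proof}
Choose $m$ with $\max\{1,q\frac{p+1}{q+1}\}<m<N_s$, and put $a=m/p$ and
$b=\max\{q,1\}$. Then $a>1$, because $p\le q\frac{p+1}{q+1}$, and
$\frac1a+\frac1m-1\le\frac1b$. For such exponents and a finite measure, Young's
inequality for integral operators \cite[Theorem 0.3.1]{So} says the following:
if the $L^m$ norm of a kernel in each variable is at most $M$, uniformly in the
other variable, then the operator has norm at most $CM$ from $L^a$ to $L^b$.

Since $\rho\ge\max\{\de(x),\de(y)\}$ in \eqref{km}, this applies to $\G_\eta$
with $M=C\eta^{\theta/m}$. As in Lemma \ref{green}(iii), it follows that
$\G:L^a_\omega\to L^b_\omega$ is compact. Because $ap=m<N_s$, \eqref{both} and
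\eqref{cone} hold for $0\le f\in L^a_\omega$. This fixes $B$ and $\K$. For
$f\in\K$ we have
\[
c\|f\|\le\|\G[f]\|_q\le C\|f\|_a\le CB\|f\|,
\]
so \eqref{mass} holds on $\K$. This cone contains $D$ and all the iterates
$f_n$. If $pq>1$, then $b=q>1$, and the proofs of Theorems \ref{min} and
\ref{main}(i) apply unchanged for $\tau\le\eps$. If $pq<1$, choose $R\ge\tau$
with $AR^\si\le R$. Then $\|f_n\|\le R$ for all $n$, and the iteration again
converges to the minimal solution.
\end{proof}

\begin{remark}
For $q<N_s$ and $\mu,\nu\ne0$, \cite[Theorem 1.3]{BN} also contains the bound
$\unl u,\unl v\le KW$, where $W=\G[\mu/\|\mu\|+\nu/\|\nu\|]$ and $K$ depends on
the data only through their masses. We have not needed it, but for completeness
here is a proof along the lines of \cite{BN}. The 3G inequality
\cite[Theorem 1.6]{CS} gives
\[
G(x,y)G(y,z)\le C\,G(x,z)\big(|x-y|^{2s-N}+|y-z|^{2s-N}\big).
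\]
Together with \eqref{k} it yields, for $m=\max\{q,1\}$,
\[
\int_\Om G(x,y)k(y,z)^m\,dy
\le Ck(x,z)\int_\Om\big(|x-y|^{\theta-N}+|y-z|^{\theta-N}\big)\,dy\le Ck(x,z).
\]
By Jensen's inequality, $\G[W^m]\le CW$. Also $\G[1]\le C\de^s\le CW$, by the
symmetry of $G$, \eqref{k} and Lemma \ref{green}(i). As $W^p,W^q\le1+W^m$, we
obtain $\G[W^p],\G[W^q]\le C_0W$. Induction along the sequence $f_n$ now gives
$\unl u\le\alpha W$ and $\unl v\le\beta W$ whenever $\beta>0$ and
\[
\alpha=C_0\beta^p+\|\mu\|,\qquad C_0\alpha^q+\|\nu\|\le\beta.
\]
If $pq>1$, every small $\beta$ is admissible once the masses are small enough,
so one can take $K\to0$ as the masses tend to zero. If $pq<1$, every large
$\beta$ is admissible. The assertion $K\to0$ in \cite{BN} must be restricted to
$pq>1$: for $pq<1$, \eqref{mass} gives $\|\unl f\|^{1-\si}\ge A^{-1}$, while
$\|\unl f\|\le CK^p$.
\end{remark}

\end{document}
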